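\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\proof{\noindent {\underline {Proof}}. }
\def\cqfd{{\hfill \vrule height6pt width6pt depth1pt}\medskip}
\def\A{{\mathcal A}}
\def\R{{\mathcal R}}
\def\Hs{{\mathcal H}}
\def\E{{\mathcal E}}
\def\ev{{\rm ev}}

\begin{document}

\centerline{\Large Nonlinear Baxter equations, separation of variables}
\centerline{\Large and quantum integrability.}
\vskip .5cm
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We show that Baxter's equations provide commuting quantum Hamiltonians even when they depend nonlinearly on these Hamiltonians. As formal series, this holds for every nondegenerate separable system, and we find the necessary and sufficient condition which can replace separation. On a compact phase space, we show that the equations have an exact solution by commuting operators when $\hbar$ is small. For real equations these operators are self-adjoint for an explicit scalar product, and in finite dimension the separated states are complete.
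\end{abstract}

\section{Introduction.}

It goes back to Jacobi that $g$ relations $\Phi_i(\lambda_i,\mu_i;H_1,\dots,H_g)=0$, each involving a single pair of conjugate variables, define Hamiltonians in involution. The way they depend on the $H_j$ plays no role, see \cite{SU,Sh}. Sklyanin \cite{Sk} defines quantum separability by the same relations, with the $H_j$ written on the right. There the commuting $H_j$ are given in advance.

Babelon and Talon \cite{BT}, and independently Enriquez and Rubtsov \cite{ER}, proved that the quantum relations produce commuting Hamiltonians by themselves when they are \emph{linear} in the $H_j$. This was later placed in the theory of Manin matrices \cite{CF,CFR}. Its Hilbert space counterpart is Atkinson's multiparameter spectral theory \cite{At}. All these results rest on Cramer's rule, which is not available for nonlinear relations such as the spectral curves of $so(2n)$. For $g=1$, where commutativity is not an issue, one has the theory of operator roots \cite{Ma}. For $g>1$, Scotti and Ushveridze \cite{SU} were led to nonlinear operators, which commute only on their eigenstates.

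Here we remove the hypothesis of linearity. Theorem 1 gives commuting Hamiltonians as formal series, and contains the theorem of \cite{BT,ER} as its term of order zero. Theorem 2 gives exactly commuting bounded operators at finite $\hbar$. Theorem 3 gives their scalar product, their spectrum and the completeness of the separated states. We know of no earlier result of this kind for general nonlinear relations.

Several tools are borrowed. The lifting of Koszul relations in Theorem 1 is the argument used in quantum reduction \cite{BHW}. Koszul complexes of operators, and the test of exactness by $d+d^*$, are due to Taylor and Vasilescu \cite{Ta,Va}. Shift invariant null spaces and Bezoutians are used in the numerical solution of polynomial eigenvalue problems \cite{DD,GT}.

\section{The main theorem.}

Let $h=(h_1,\dots,h_g)$ be central variables, the moduli. Consider $g$ functions $\Phi_i(h)$ with values in an associative complex algebra with unit. When $\Phi_i=\sum_\alpha\Phi_{i\alpha}h^\alpha$, with $\alpha\in{\mathbb N}^g$, Baxter's equations are
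\begin{equation}
\Phi_i(H)\equiv\sum_\alpha \Phi_{i\alpha}\,H_1^{\alpha_1}\cdots H_g^{\alpha_g}=0,
\qquad i=1,\dots,g.
\label{baxter}
\end{equation}
The variables are \emph{separated} if the coefficients of $\Phi_i$ commute with those of $\Phi_k$ for $i\neq k$. The basic case is $\Phi_i=\Gamma(\lambda_i,\mu_i;h)$, where $\Gamma=0$ is any family of curves with $g$ moduli.

We work with series in a parameter $t$. The Hamiltonians are sought in $\A=\A_0[[t]]$, and the $\Phi_i$ belong to a larger algebra $\R=\R_0[[t]]$ which contains the $h_j$. We denote by $\phi_i$ the term of order zero of $\Phi_i$, and by $\eta=(\eta_1,\dots,\eta_g)$ the solution of the equations $\phi_i=0$. There are two settings.

\medskip\noindent
{\bf (S) Semiclassical setting.} Here $t=\hbar$, and $X$ is a smooth or complex manifold with a star product. This is an associative product $fg+tC_1(f,g)+\cdots$ with unit $1$ and bidifferential $C_n$. We take for $\A_0$ the germs of smooth, or holomorphic, functions at a point $x_0$. We take for $\R_0$ the germs of functions of $(x,h)$ at $(x_0,h_0)$, the $h_j$ being parameters in the star product. We assume that the $\phi_i$, real in the smooth case, vanish at $(x_0,h_0)$, and that
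$$
J_{ij}=\partial\phi_i/\partial h_j
$$
is invertible there. Then $\eta(x)$ is the classical solution with $\eta(x_0)=h_0$.

\medskip\noindent
{\bf (P) Perturbative setting.} Here $t$ is a coupling constant, $\A_0$ is any algebra, and $\R_0=\A_0[h]$. We assume that the $\phi_i=V_i+\sum_jB_{ij}h_j$ commute with one another, and that both the matrix $B$ and
$$
\det B=\sum_\sigma{\rm sgn}(\sigma)B_{\sigma(1)1}\cdots B_{\sigma(g)g}
$$
are invertible. Then $\eta=-B^{-1}V$. The higher terms of $\Phi_i$ are arbitrary polynomials in $h$.

\medskip
We must say what $f(H)$ means when $f\in\R$ is not polynomial in $h$. Let the $H_j\in\A$ commute and reduce to $\eta_j$ modulo $t$, and let $I_H=\sum_j\R\,(h_j-H_j)$. We will see that $\R=\A\oplus I_H$. We define $f(H)$ as the component of $f$ in $\A$. For polynomials this agrees with eq.(\ref{baxter}).

\begin{theorem}
Let $I=\sum_i\R\,\Phi_i$. In both settings, the equations $\Phi_i(H)=0$ have a solution by commuting elements $H_j=\eta_j+O(t)$ of $\A$ if and only if
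\begin{equation}
[\Phi_i,\Phi_k]\in tI\qquad\mbox{for all } i,k.
\label{invol}
\end{equation}
This solution is unique. In particular it exists whenever the variables are separated.

If eq.(\ref{invol}) holds and the $\Phi_i$ are polynomial in $h$, then every solution $H=\eta+O(t)$ of eq.(\ref{baxter}) commutes, in whatever order the factors $H_j$ are written.
\end{theorem}

\proof
We use two properties of the equations at order zero.
\begin{itemize}
\item[(i)] Every element of $\R_0$ has the form $a+\sum_iq_i\phi_i$, with $a\in\A_0$ and $q_i\in\R_0$.
\item[(ii)] If such a sum vanishes, then $a=0$ and $q_i=\sum_kr_{ik}\phi_k$, with $r_{ik}=-r_{ki}\in\R_0$.
\end{itemize}
Applying (i) order by order in $t$, we get
\begin{equation}
\R=\A+I.
\label{sum}
\end{equation}

Assume eq.(\ref{invol}), and let $a=\sum_iq_i\Phi_i$ belong to $\A\cap I$. By (ii) we have $a=ta'$ with $a'\in\A$, and $q_i=\sum_kr_{ik}\Phi_k+tq_i'$. Therefore
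$$
ta'=\sum_{i<k}r_{ik}[\Phi_k,\Phi_i]+t\sum_iq_i'\Phi_i\ \in\ tI ,
$$
so that $a'\in\A\cap I$. Repeating the argument, $a$ is divisible by every power of $t$. Hence $a=0$ and $\R=\A\oplus I$.

Let $\pi:\R\to\A$ be the projection, which is left $\A$-linear, and define
$$
H_j=\pi(h_j).
$$
Since $I$ is a left ideal and $h_j$ is central,
\begin{equation}
\pi(fh_j)=\pi(h_jf)=\pi\big(h_j\pi(f)\big)=\pi\big(\pi(f)h_j\big)=\pi(f)H_j .
\label{proj}
\end{equation}
It follows that
$$
H_jH_k=\pi(h_jh_k)=\pi(h_kh_j)=H_kH_j ,
$$
and that $\pi(ah^\alpha)=aH^\alpha$. As $h_j-\eta_j$ lies in $\sum_i\R_0\phi_i$, we also have $H_j=\eta_j+O(t)$.

For any commuting $H'=\eta+O(t)$, the system $h_j-H'_j$ satisfies the hypotheses we have just used. This proves the decomposition $\R=\A\oplus I_{H'}$ announced above, and the agreement of the two meanings of $f(H')$. For our $H$ we have $I_H\subset I$. Both are complements of $\A$, so they are equal. Thus $\Phi_i(H)=0$.

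Conversely, let $H'$ be a commuting solution. Then $I\subset I_{H'}$, and eq.(\ref{sum}) forces $I=I_{H'}$. Hence $\R=\A\oplus I$ and $H'_j=\pi(h_j)$, which gives uniqueness. Moreover $[\Phi_i,\Phi_k]$ belongs to $I$ and vanishes modulo $t$, so it equals $tc$ with $t\pi(c)=0$. Then $c\in I$, which is eq.(\ref{invol}).

Finally, let the $\Phi_i$ be polynomial, fix any order of the factors, and write $H=\eta+\sum_{n\geq1}t^nH^{(n)}$. At order $t^n$, eq.(\ref{baxter}) expresses $JH^{(n)}$ in setting (S), or $BH^{(n)}$ in setting (P), in terms of lower orders. So there is only one solution, and it is the commuting one.

There remain (i) and (ii), which are the object of the next Lemma. \cqfd

\begin{lemma}
Properties {\rm (i)} and {\rm (ii)} hold in both settings.
\end{lemma}

\proof
In setting (S), $x$ and $y=\phi$ are local coordinates. Omitting $x$, property (i) is
$$
f(y)=f(0)+\sum_iy_i\int_0^1(\partial_if)(sy)\,ds .
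$$
In (ii), setting $y=0$ gives $a=0$. Differentiating $\sum_k q_ky_k=0$ gives $\sum_ky_k\partial_iq_k=-q_i$. Put
$$
r_{ik}(y)=\int_0^1s\,(\partial_kq_i-\partial_iq_k)(sy)\,ds .
$$
Then $\sum_kr_{ik}y_k=\int_0^1\frac{d}{ds}\big(s\,q_i(sy)\big)ds=q_i(y)$.

In setting (P), put $y=h-\eta$, so that $\phi=By$. Differentiating $[\phi_i,\phi_k]=0$ with respect to $h_j$ gives
\begin{equation}
\phi_kB_{ij}-\phi_iB_{kj}=B_{ij}\phi_k-B_{kj}\phi_i=\sum_lM^{ik}_{jl}\,y_l,
\qquad M^{ik}_{jl}=B_{ij}B_{kl}-B_{kj}B_{il}.
\label{minor}
\end{equation}
A second differentiation shows that $M^{ik}_{jl}=-M^{ik}_{lj}$.

Introduce Grassmann variables $\theta_i$ and set $\xi_j=\sum_i\theta_iB_{ij}$. Then $\xi_j\xi_l=\sum_{i<k}\theta_i\theta_kM^{ik}_{jl}$, so the $\xi_j$ anticommute. Multiply this identity on the left by a product of $g-2$ distinct $\xi$'s. The result is $\pm\det B\;\theta_1\cdots\theta_g$ if the product omits $\xi_j$ and $\xi_l$, and zero otherwise. This Laplace expansion shows that the matrix $M$, with rows $i<k$ and columns $j<l$, has a left inverse.

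Multiply eq.(\ref{minor}) on the right by $y_j$ and sum over $j$. We get
$$
0=[\phi_k,\phi_i]=\sum_{j<l}M^{ik}_{jl}\,[\eta_l,\eta_j].
$$
So the $\eta_j$ commute, which is the linear theorem. The monomials $y^\alpha$ are then a basis of the left $\A_0$-module $\R_0$, and $y^\alpha y_j=y^{\alpha+e_j}$. The two integral formulas above, applied to polynomials in $y$ with coefficients on the left, prove (i) and (ii) for the $y_j$. Property (i) for the $\phi_i$ follows from $y=B^{-1}\phi$.

If $a+\sum_iq_i\phi_i=0$, we obtain $a=0$ and $\sum_iq_iB_{ij}=\sum_ls_{jl}y_l$, with $s$ antisymmetric. Since $M$ has a left inverse, there is an antisymmetric $r$ such that $\sum_{i<k}r_{ik}M^{ik}_{jl}=s_{jl}$. By eq.(\ref{minor}), the elements $\tilde q_i=\sum_kr_{ik}\phi_k$ satisfy $\tilde qB=qB$. Hence $q=\tilde q$. \cqfd

In setting (S), suppose that $\eta$ is defined on the whole of $X$, with $J$ invertible along it. Modulo $t^n$, the relation $h_j-H_j\in I$ determines $H_j$, and it persists in a neighborhood of $x_0$. So the local solutions glue into a global one. Thus \emph{every separable system with invertible $J$ is quantized by its own separation relations}. The $d\eta_j$ need not be independent, so the singular points of the integrable system are included.

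\section{Solving the equations at finite $\hbar$.}

We now look for operators rather than series. Let the $\Phi_{i\alpha}$ be bounded operators on a Hilbert space $\Hs$, with
\begin{equation}
\|\Phi_{i\alpha}\|\leq C\rho^{-|\alpha|},\qquad\rho>1 .
\label{decay}
\end{equation}
The $\Phi_i(h)$ are then holomorphic near the closed unit polydisc $P$.

We need only a weak notion of classical limit. Let $\Hs$ depend on $\hbar$, which runs through a sequence tending to zero. Let ${\mathcal Q}$ be the $C^*$-algebra of bounded families of operators, modulo the families which tend to zero in norm. A \emph{quantization} of a compact metric space $X$ is a unital $*$-homomorphism ${\rm Op}:C(X)\to{\mathcal Q}$. A family has \emph{symbol} $f$ if its class is ${\rm Op}(f)$. Large spins quantize the sphere in this sense. Unitaries with $\mu\lambda=e^{i\hbar}\lambda\mu$ quantize the torus. Berezin--Toeplitz operators \cite{BMS} are another example.

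We consider two alternative hypotheses.

\medskip\noindent
{\bf (A)} The bound (\ref{decay}) is uniform in $\hbar$, and the $\Phi_{i\alpha}$ have symbols $\phi_{i\alpha}$ which obey the same bound. For each $x\in X$, the equations $\phi_i(x;h)=0$ have exactly one solution $\eta(x)$ in $P$. It lies in the interior of $P$, and $\det J\neq0$ there.

\medskip\noindent
{\bf (B)} We have $\Phi_i=h_i-W_i(h)$ with $\sum_i\max_{h\in P}\|W_i(h)\|<1$. No classical limit is assumed.

\begin{theorem}
Suppose that $[\Phi_i(h),\Phi_k(h)]=0$ for all $i,k$ and all $h\in P$. Assume either {\rm (B)}, or {\rm (A)} with $\hbar$ small enough. Then eq.(\ref{baxter}) has exactly one solution by commuting bounded operators $H_j$ of spectral radius less than $1$. Under {\rm (A)}, the symbol of $H_j$ is $\eta_j$.
\end{theorem}

\proof
The idea is to treat the vectors $v_\alpha=H^\alpha u$ as the unknowns. On square summable sequences $(v_\alpha)_{\alpha\in{\mathbb N}^g}$ of vectors of $\Hs$, define
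$$
(T_jv)_\alpha=v_{\alpha+e_j},\qquad F_i=\sum_\alpha\Phi_{i\alpha}T^\alpha .
$$
The $F_i$ are bounded. They commute with one another and with the $T_j$.

Let $\Lambda$ be the exterior algebra on orthonormal generators $\theta_1,\dots,\theta_g$, and let
$$
\E=\big(\ell^2({\mathbb N}^g)\otimes\Lambda\big)\oplus{\mathbb C},
$$
the last summand being placed in degree one. The elements of degree zero of $\Hs\otimes\E$ are our sequences. Let $\ev$ send such a sequence to $v_0$, viewed in the last summand, and let it vanish in positive degrees. Let $\sum_iF_i\theta_i$ vanish on the last summand. We set
$$
d=\sum_iF_i\theta_i+\ev,\qquad L=d+d^* .
$$
The operator $d$ raises the degree by one, and $d^2=0$.

Recall that $L$ is invertible if and only if $\ker d={\rm im}\,d$. Indeed, if $L$ is invertible and $dw=0$, write $w=dz+d^*z$. Then $dd^*z=0$, so $d^*z=0$ and $w=dz$. Conversely, if $\ker d={\rm im}\,d$, then $d$ is an isomorphism from $(\ker d)^\perp$ onto $\ker d$. Its adjoint is an isomorphism in the other direction and vanishes on $(\ker d)^\perp$. So $L$ is invertible.

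\medskip
\emph{Construction of the Hamiltonians.} Suppose that $L$ is invertible. Any $u\in\Hs$, placed in the last summand, satisfies $du=0$. Hence $u=dv$ for a unique $v$ of degree zero, and $Lv=u$. In other words, $v\mapsto v_0$ is an isomorphism from $N=\bigcap_i\ker F_i$ onto $\Hs$.

The space $N$ is stable under the $T_j$. Transporting the $T_j$ to $\Hs$, we obtain commuting bounded operators $H_j$, given by
\begin{equation}
H^\alpha u=v_\alpha=(L^{-1}u)_\alpha .
\label{cramer}
\end{equation}
This formula takes the place of Cramer's rule. The equation $(F_iv)_0=0$ is eq.(\ref{baxter}).

Put $c=\|L^{-1}\|$. Then $\|H^\alpha\|\leq c$ for all $\alpha$, and
$$
n\|H_j^nu\|^2\leq c^2\sum_{k=1}^n\|H_j^ku\|^2\leq c^4\|u\|^2 .
$$
So $\|H_j^n\|<1$ for large $n$, and the spectral radius is less than $1$. If $H'$ is another commuting solution with spectral radii less than $1$, the sequence $(H'^\alpha u)$ belongs to $N$. Hence $H'=H$.

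\medskip
\emph{Invertibility of $L$ under {\rm (B)}.} Let $L_0$ correspond to $W=0$. We have $T_iT_i^*=1$, $T_i\,\ev^*=0$, and $T_iT_k^*=T_k^*T_i$ for $i\neq k$. Therefore $L_0^2$ is the identity on the last summand, and on the first one
$$
L_0^2=\sum_i\big(\theta_i\theta_i^*+T_i^*T_i\,\theta_i^*\theta_i\big)+\ev^*\ev .
$$
In positive degree, $\sum_i\theta_i\theta_i^*\geq1$. In degree zero, $T_i^*T_i$ projects on the indices with $\alpha_i\geq1$, and $\ev^*\ev$ projects on $\alpha=0$. Hence $L_0^2\geq1$.

The difference $L_0-L$ is the sum of the operators $W_i(T)\theta_i+W_i(T)^*\theta_i^*$, whose norms are $\|W_i(T)\|$. Now $W_i(T)$ is a compression of the convolution operator on ${\mathbb Z}^g$ with the same coefficients, so $\|W_i(T)\|\leq\max_P\|W_i\|$. Thus $\|L-L_0\|<1$ and $L$ is invertible.

\medskip
\emph{Invertibility of $L$ under {\rm (A)}.} Let $L(x)$ be the operator on $\E$ built in the same way from the scalar functions $\phi_i(x;\cdot)$. It is norm continuous in $x$. By the next Lemma it is invertible for every $x$, so it is invertible in $C(X,{\mathcal B}(\E))$.

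Let ${\mathcal Q}'$ be defined like ${\mathcal Q}$, with $\Hs\otimes\E$ in place of $\Hs$. The algebra $C(X)$ maps to ${\mathcal Q}'$ by ${\rm Op}\otimes1$, and ${\mathcal B}(\E)$ maps to it by constant families. The two images commute. A commutative $C^*$-algebra is nuclear, so these maps combine into a unital $*$-homomorphism
$$
C(X,{\mathcal B}(\E))=C(X)\otimes{\mathcal B}(\E)\longrightarrow{\mathcal Q}' .
$$
The series defining $L$ converges uniformly in $\hbar$, so this homomorphism sends $L(\cdot)$ to the class of $L$. That class is therefore invertible. This means that $L$ is invertible for small $\hbar$, with $\|L^{-1}\|$ bounded uniformly.

The class of $L^{-1}$ is the image of $L(\cdot)^{-1}$. Taking a matrix element between two fixed vectors of $\E$ commutes with the homomorphism, as one sees on elementary tensors. The element of $L(x)^{-1}$ which occurs in eq.(\ref{cramer}) is $\eta(x)^\alpha$. Hence $H_j$ has symbol $\eta_j$. \cqfd

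\begin{lemma}
Let $\phi_1,\dots,\phi_g$ be scalar functions, holomorphic near $P$. Suppose that they have a single common zero $\eta$ in $P$, that it lies in the interior, and that $\det J(\eta)\neq0$. Then the corresponding operator $d$ on $\E$ satisfies $\ker d={\rm im}\,d$.
\end{lemma}

\proof
Let ${\mathcal O}$ be the ring of functions holomorphic near $P$. The $\phi_i$ are local coordinates at $\eta$, and at any other point of $P$ one of them is invertible. So their Koszul complex of sheaves resolves the skyscraper sheaf at $\eta$. By Cartan's Theorem B, coherent analytic sheaves on a closed polydisc have no higher cohomology. Taking sections, we get a free resolution of the ${\mathcal O}$-module ${\mathbb C}_\eta$. The same holds for the functions $h_j-\eta_j$, and two free resolutions of a module are homotopy equivalent.

The space $\ell^2({\mathbb N}^g)$ is an ${\mathcal O}$-module through $f\mapsto f(T)$. Applying ${\rm Hom}_{\mathcal O}(\,\cdot\,,\ell^2({\mathbb N}^g))$, we find that the differentials
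$$
\sum_i\phi_i(T)\theta_i\qquad\mbox{and}\qquad\sum_j(T_j-\eta_j)\theta_j
$$
on $\ell^2({\mathbb N}^g)\otimes\Lambda$ have isomorphic cohomology.

The second complex is a Hilbert tensor product of the complexes $T_j-\eta_j:\ell^2({\mathbb N})\to\ell^2({\mathbb N})$. Each of these maps has a one dimensional kernel. It is onto, since $(T_j-\eta_j)T_j^*=1-\eta_jT_j^*$ is invertible. Each factor is thus the direct sum of ${\mathbb C}$, in degree zero, and of a contractible complex.

The cohomology of the first differential is therefore one dimensional and lies in degree zero. It is spanned by the sequence $(\eta^\alpha)$. The map $\ev$ sends this sequence to $1$, so adding $\ev$ and the last summand makes the complex exact. \cqfd

\section{Choosing the scalar product.}

In the linear case, it is known from \cite{At} that $\det B$ provides the scalar product for which the Hamiltonians are symmetric. We need its nonlinear analog.

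Assume (A). Assume also that the variables are separated and that the equations are real. By this we mean that $\Hs=\Hs_1\otimes\cdots\otimes\Hs_g$, and that $\Phi_{i\alpha}$ is a Hermitian operator on $\Hs_i$ with real symbol. By uniqueness $\eta(x)$ is real. Define the Bezoutian
$$
b_{ij}(h',h)=\int_0^1(\partial_j\Phi_i)\big(sh+(1-s)h'\big)ds,
\qquad
\Delta=\det(b_{ij})=\sum_{\beta,\alpha}\Delta_{\beta\alpha}h'^\beta h^\alpha .
$$
The determinant has no ordering problem, because different rows act on different factors. We set
\begin{equation}
D=\sum_{\beta,\alpha}(H^\beta)^*\,\Delta_{\beta\alpha}\,H^\alpha .
\label{defD}
\end{equation}
The $\Delta_{\beta\alpha}$ decay geometrically and $\|H^\alpha\|\leq c$, so the series converges uniformly in $\hbar$. For linear equations, $D=\det B$.

\begin{theorem}
Suppose moreover that $\det J>0$ along $\eta$. For small $\hbar$ the following statements hold.
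\begin{enumerate}
\item The operator $D$ is positive, $D$ and $D^{-1}$ are bounded uniformly in $\hbar$, and the $H_j$ are self-adjoint for the scalar product $\langle\cdot,D\,\cdot\rangle$.
\item Their joint spectrum is the set of $\epsilon\in(-1,1)^g$ such that none of the $\Phi_i(\epsilon)$ is invertible.
\item The joint eigenspace at $\epsilon$ is $\bigotimes_i\ker\Phi_i(\epsilon)$. If $\Psi=\psi_1\otimes\cdots\otimes\psi_g$ with $\Phi_i(\epsilon)\psi_i=0$, then
$$
\langle\Psi,D\Psi\rangle=\det\big(\langle\psi_i,\partial_j\Phi_i(\epsilon)\psi_i\rangle\big).
$$
\end{enumerate}
In particular, when $\Hs$ is finite dimensional, it has a basis of such separated states.
\end{theorem}

\proof
The $\Delta_{\beta\alpha}$ are Hermitian and symmetric in $\alpha,\beta$, so $D^*=D$. The symbol of $D$ is the classical Bezoutian at $h=h'=\eta$, that is $\det J$. Its minimum $m$ on $X$ is positive, so $D\geq m/2$ for small $\hbar$.

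We have
$$
\Phi_i(h)-\Phi_i(h')=\sum_jb_{ij}\,(h_j-h_j').
$$
The cofactor $c_{ij}$ of $b_{ij}$ commutes with every operator on $\Hs_i$. Multiplying by the cofactors and summing, we get
$$
\Delta\,(h_j-h_j')=\sum_i\big(c_{ij}\Phi_i(h)-\Phi_i(h')c_{ij}\big).
$$
Substitute $H$ for $h$ on the right and $H^*$ for $h'$ on the left, as in eq.(\ref{defD}). The terms $c_{ij}\Phi_i(h)$ vanish by eq.(\ref{baxter}) and the commutativity of the $H_j$. The terms $\Phi_i(h')c_{ij}$ vanish by the adjoint equation. There remains $DH_j-H_j^*D=0$. This proves 1.

Let $\epsilon$ be in the interior of $P$, and let $u_n$ be unit vectors. We claim that
\begin{equation}
(H_j-\epsilon_j)u_n\to0\ \mbox{ for all } j
\quad\Longleftrightarrow\quad
\Phi_i(\epsilon)u_n\to0\ \mbox{ for all } i .
\label{approx}
\end{equation}
From left to right, use $\Phi_i(\epsilon)u_n=\sum_\alpha\Phi_{i\alpha}(\epsilon^\alpha-H^\alpha)u_n$ and dominated convergence. From right to left, consider the sequence $w_\alpha=(\epsilon^\alpha-H^\alpha)u_n$. It satisfies $w_0=0$ and $(F_iw)_\alpha=\epsilon^\alpha\Phi_i(\epsilon)u_n$. So $Lw\to0$, hence $w\to0$, and it suffices to take $\alpha=e_j$.

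The joint spectrum of commuting self-adjoint operators is the set of their joint approximate eigenvalues. For real $\epsilon$, the $\Phi_i(\epsilon)$ are Hermitian and act on different factors. They have a common approximate null vector exactly when none of them is invertible. This proves 2.

A constant sequence $u_n$ in eq.(\ref{approx}) shows that the eigenspace is the common kernel of the $\Phi_i(\epsilon)$, which is the tensor product of their kernels. On this space, eq.(\ref{defD}) gives $\langle\Psi,D\Psi\rangle=\langle\Psi,\Delta(\epsilon,\epsilon)\Psi\rangle$. This proves 3. \cqfd

For real equations, it is enough to check the hypothesis on \emph{real} moduli. Let the $\Phi_i(h)$ be holomorphic and bounded, uniformly in $\hbar$, on a fixed complex neighborhood of the cube $K=[-1,1]^g$. Let their symbols be continuous in $(x,h)$ and holomorphic in $h$. Suppose that for each $x$ there is exactly one classical solution $\eta(x)$ in $K$, and that $\det J>0$ there.

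Then $\eta(x)$ is also the only solution in $\overline\Omega^{\,g}$, where $\Omega$ is a thin enough ellipse with foci $\pm1$, independent of $x$. Otherwise we could find $x_n\to x$, and solutions $h^{(n)}\neq\eta(x_n)$ which approach $K$. Both $h^{(n)}$ and $\eta(x_n)$ would tend to $\eta(x)$. This is impossible, because for large $n$ the map $\phi(x_n;\cdot)$ is injective on a fixed neighborhood of $\eta(x)$.

Let $\omega$ be the conformal map from the unit disc onto $\Omega$ which fixes $0$ and has $\omega'(0)>0$. It is real and increasing on the real axis, and it extends holomorphically across the circle. By Cauchy's formula, the equations satisfy (A) in the new moduli $z_j$ defined by $h_j=\omega(z_j)$. Theorems 2 and 3 give operators $Z_j$, and the Hamiltonians are $H_j=\omega(Z_j)$. Here $\Phi_i(H)$ is understood as a Cauchy integral with the resolvents on the right.

\section{Examples.}

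\subsection{Spectral curves of $so(2n)$.}

The determinant of an antisymmetric matrix is the square of its Pfaffian. The spectral curves of $so(2n)$ therefore have the form \cite{Hi}
$$
\Gamma=\mu^{2n}+\sum_{k=1}^{n-1}r_k(\lambda)\mu^{2n-2k}+p(\lambda)^2=0 .
$$
Let the $r_k$ and $p$ be polynomials, and take any $g$ of their coefficients as moduli. Those of $p$ enter quadratically. Assume that, for some value of the moduli, the curve is reduced and $p\neq0$.

The derivatives $\partial_j\Gamma$ are of the form $\lambda^l\mu^{2n-2k}$ or $2p(\lambda)\lambda^l$. They are linearly independent polynomials of degree less than $2n$ in $\mu$, so they remain independent on the curve. Hence there are $g$ points $(\lambda_i,\mu_i)$ on the curve at which $\det J\neq0$.

Let $X$ be the set of all $(\lambda_i,\mu_i;h)$ such that $\Gamma(\lambda_i,\mu_i;h)=0$ for every $i$ and $\det J\neq0$. It is a nonempty complex manifold, with local coordinates $(\lambda_i,\mu_i)$, so it carries the Moyal product. Theorem 1 gives commuting Hamiltonians on $X$. By the recursion at the end of its proof, their coefficients are polynomials in $\lambda_i$, $\mu_i$, $\eta_j$ and $(\det J)^{-1}$.

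\subsection{Deformed Toda chain.}

Let $\A_0$ be the skew field generated by $g$ separated pairs with $\mu_i\lambda_i=q\lambda_i\mu_i$, as in \cite{BT}. For any polynomial $W$, take
$$
\Phi_i=\lambda_i^{g+1}+\sum_{j=1}^g\lambda_i^{j-1}h_j-\mu_i-\mu_i^{-1}+t\,W(\lambda_i,\mu_i;h).
$$
The matrix $B$ is a Vandermonde matrix, and we are in setting (P). The Hamiltonians
$$
H_j=\eta_j-t\sum_i(B^{-1})_{ji}\,W(\lambda_i,\mu_i;\eta)+O(t^2)
$$
commute to all orders in $t$, for every $q\neq 0$.

\subsection{Two coupled spins.}

Let $\sigma_1,\sigma_2$ be two spins $s$, divided by $s$. They quantize $S^2\times S^2$, with $\hbar=1/s$. Put $n(y)=(\cos\kappa y,\sin\kappa y,0)$ and
$$
\Phi_1=h_1-n(h_2)\cdot\sigma_1,\qquad\Phi_2=h_2-n(h_1)\cdot\sigma_2 .
$$
Each spin lies in a field whose direction is set by the energy of the other one.

For $0\leq\kappa<1$, the classical equations define the fixed point of a contraction of $[-1,1]^2$, and $\det J\geq1-\kappa^2$. So for large $s$ there are exactly commuting $H_1,H_2$ which solve these equations.

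Denote by $|m;y\rangle$ the unit vector with spin $m$ along $n(y)$. The joint spectrum consists of the points $(m_1/s,m_2/s)$, and the eigenvectors are
$$
|m_1;m_2/s\rangle\otimes|m_2;m_1/s\rangle,\qquad m_1,m_2\in\{-s,\dots,s\}.
$$
By Theorem 3, they form a basis whose Gram matrix and its inverse are bounded uniformly for large $s$.

The uniqueness of the classical solution cannot be dispensed with. For $\kappa=\pi/2$, the point where both spins equal $n(1)$ admits the two solutions $h=\pm(1,1)$. Since $n(-1)=-n(1)$, the states labelled $(s,s)$ and $(-s,-s)$ are then proportional, for every $s$. No operators can have the separated states as eigenvectors with the prescribed eigenvalues.

\section{Conclusion.}

The commutativity of the quantum Hamiltonians does not come from the linearity of Baxter's equations. It comes from the commutativity of the moduli, which passes to the Hamiltonians as soon as the equations allow division with a unique remainder. This division is possible formally for every nondegenerate separable system, and exactly under the hypotheses of Theorem 2.

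Theorems 2 and 3 concern bounded operators. For unbounded Baxter operators we have only the formal solution of Theorem 1, and we do not claim that it converges. The next problem is to construct self-adjoint Hamiltonians in that case.

\end{document}
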